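\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}

\title{Decomposing Dirac graphs into even cycles of prescribed lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a large graph on $n$ vertices whose degrees are all even and at least $n/2$. We show that $G$ decomposes into cycles of any prescribed even lengths which lie between $6$ and $(1/2-o(1))n$ and sum to $e(G)$. The degree bound is best possible, and the upper bound on the lengths is asymptotically best possible. The case when all lengths equal six proves a conjecture of Taylor and completes the determination of the exact decomposition threshold for even cycles.
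\end{abstract}

\maketitle

\section{Introduction}

An \emph{$F$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of $F$. Call $G$ \emph{$2$-divisible} if all its degrees are even, and \emph{$C_\ell$-divisible} if in addition $\ell$ divides $e(G)$. Given a list $\Lambda=(\ell_1,\dots,\ell_t)$, a \emph{$\Lambda$-decomposition} of $G$ is a partition of $E(G)$ into cycles of lengths $\ell_1,\dots,\ell_t$. Bryant, Horsley and Pettersson~\cite{BHP} determined when a complete graph has a $\Lambda$-decomposition, settling a problem of Alspach.

For graphs of large minimum degree, attention has centred on a single fixed length. Barber, K\"uhn, Lo and Osthus~\cite{BKLO} showed that the minimum degree which forces a $C_\ell$-decomposition of a $C_\ell$-divisible graph on $n$ vertices is $(2/3+o(1))n$ for $\ell=4$ and $(1/2+o(1))n$ for even $\ell\ge6$. This has been extended to all bipartite $F$ in~\cite{GKLMO} and to multipartite host graphs in~\cite{T,SFY}. Delcourt and Postle~\cite{DPNW} recently proved Nash-Williams' conjecture on triangles, and the asymptotic thresholds for the other odd cycles were found in~\cite{GH,HHW}. The exact results for even cycles are due to Taylor.

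\begin{theorem}[\cite{T}]\label{thm:taylor}
Let $\ell=4$ or let $\ell\ge8$ be even, and let $n$ be sufficiently large in terms of $\ell$. A $C_\ell$-divisible graph $G$ on $n$ vertices has a $C_\ell$-decomposition if $\ell=4$ and $\delta(G)\ge 2n/3-1$, or if $\ell\ge8$ and $\delta(G)\ge n/2$.
\end{theorem}

Taylor conjectured that $n/2$ also suffices for $\ell=6$, and this case is singled out in the survey~\cite{GKO}. We prove the conjecture. In fact the same degree bound allows the cycles to have different lengths, and these may be linear in $n$.

\begin{theorem}\label{thm:main}
For each $\eps>0$ there is an $n_0$ such that the following holds. Let $G$ be a $2$-divisible graph on $n\ge n_0$ vertices with $\delta(G)\ge n/2$. Let $\Lambda$ be a list of even integers between $6$ and $(1/2-\eps)n$ with sum $e(G)$. Then $G$ has a $\Lambda$-decomposition.

In particular, every sufficiently large $C_6$-divisible graph $G$ with $\delta(G)\ge|G|/2$ has a $C_6$-decomposition.
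\end{theorem}

The proof also gives a result on long cycles which needs much less than minimum degree $n/2$. A connected graph $G$ on $n$ vertices is \emph{$\nu$-linked} if $\delta(G)\ge\nu n$ and any two vertices (from the same class, if $G$ is bipartite) are joined by at least $\nu n^3$ paths of length four. Put
\[
\lambda(G):=2e(G)/\Delta(G).
\]
A decomposition of $G$ has at least $\Delta(G)/2$ cycles, so their average length is at most $\lambda(G)$.

\begin{theorem}\label{thm:long}
For each $\nu>0$ there are $\ell_0$ and $n_0$ such that the following holds. Let $G$ be a $2$-divisible $\nu$-linked graph on $n\ge n_0$ vertices. Let $\Lambda$ be a list of integers between $\ell_0$ and $(1-\nu)\lambda(G)$ with sum $e(G)$, all even if $G$ is bipartite. Then $G$ has a $\Lambda$-decomposition.
\end{theorem}

For comparison, Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO} decomposed weakly quasirandom Eulerian graphs of linear minimum degree into $\Delta(G)/2+o(n)$ cycles, whose lengths are not prescribed.

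\subsection{Extremal graphs}
We cannot allow odd lengths in Theorem~\ref{thm:main}, as $G$ may be bipartite. We cannot allow length four either, as Theorem~\ref{thm:taylor} is sharp~\cite{T}. The next proposition deals with the other two bounds. The example with minimum degree $|G|/2-1$ is taken from~\cite{T}.

\begin{prop}\label{prop:examples}
\begin{enumerate}[\rm(i)]
\item For each even $\ell\ge6$ and each $c\in\{1,2\}$, there are infinitely many $C_\ell$-divisible graphs $G$ with $\delta(G)=(|G|-c)/2$ and no $C_\ell$-decomposition.
\item If $4\mid n$, $n\ge20$ and $\ell=n/2+4$, then some $C_\ell$-divisible graph $G$ on $n$ vertices with $\delta(G)\ge n/2$ has no $C_\ell$-decomposition.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), let $m\equiv\ell+1\pmod{2\ell}$ and take two copies of $K_m$ sharing $2-c$ vertices. Each cycle lies in one copy, and $\ell$ divides $2\binom m2$ but not $\binom m2$.

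For (ii), let $m:=n/2$. Take two disjoint copies of $K_{m-1}$ and a cycle of length $m-6$ alternating between them. Add two vertices, each joined to all vertices of both cliques. All degrees are even and at least $m$, and there are $(m-2)(m+4)$ edges. A $C_\ell$-decomposition would have $m-2$ cycles, but each added vertex must lie on $m-1$ cycles.
\end{proof}

\subsection{Outline of the proof}
We reserve a sparse random subgraph $X$ of $G$ and build an absorber for all possible leftovers in $X$. Here we follow the refined absorption method of Delcourt and Postle~\cite{DP}. For long cycles we turn the absorber into a family of short paths, which can be rerouted to cover any leftover of a given size without changing their ends or lengths. These paths are built into the long cycles, whose other edges come mostly from a hypergraph matching.

As in~\cite{T}, one case of the proof is that $G$ is an expander. The main obstacle identified there was the lack of a $C_6$-absorber in this case. We find one by using the exact degree condition: two vertices without a common neighbour have complementary neighbourhoods. If $G$ is close to two cliques or to a complete bipartite graph, we first cover the unusual edges and then split the rest into two linked graphs.

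Section~\ref{sec:tools} collects our tools and Section~\ref{sec:abs} constructs the absorbers. Section~\ref{sec:six} treats $C_6$ in expanders. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from a decomposition result for linked graphs. That result and Theorem~\ref{thm:long} are proved in Section~\ref{sec:linked}.

\section{Notation and tools}\label{sec:tools}

We write $G-H$ for the graph obtained by deleting the edges of $H$ from $G$, and $d_G(v,S)$ for the number of neighbours of $v$ in $S$. A \emph{$j$-path} is a path with $j$ edges, and a \emph{hexagon} is a copy of $C_6$. Throughout, $G$ has $n$ vertices. A statement which assumes $a\ll b$ holds whenever $a$ is small enough in terms of $b$. We often use the K\H{o}v\'ari--S\'os--Tur\'an theorem, by which a large graph with $\Omega(n^2)$ edges contains any fixed bipartite graph.

Let $G$ be connected. An integer $j$ is \emph{admissible} for distinct vertices $x,y$ if $G$ is not bipartite, or if $j$ has the same parity as the distance from $x$ to $y$. We call $G$ \emph{$\nu$-linked through} $T\subseteq V(G)$ if every vertex has at least $\nu n$ neighbours in $T$, and any two vertices for which $4$ is admissible are joined by at least $\nu n^3$ $4$-paths with interior in $T$.

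For $a\in\{2,3,4\}$, a \emph{$(\nu,a)$-core} is a set $S\subseteq V(G)$ with $e_G(S)\ge\nu n^2/2$ such that each $y\in S$ is joined by at least $\nu n^{a-1}$ $a$-paths to each $x\neq y$ for which $a$ is admissible. If $G$ is $\nu$-linked, then $V(G)$ is a $(\nu,4)$-core. A large connected graph with $\delta(G)\ge\nu n$ and a $(\nu,2)$-core is $\nu^3/3$-linked, as we see by joining two $2$-paths at a vertex of the core.

\begin{prop}\label{prop:paths}
Let $1/n\ll\theta\ll\nu$ and let $G$ be $\nu$-linked through $T$. Let $F\subseteq G$ and $W\subseteq V(G)$ satisfy $\Delta(F),|W|\le\theta n$. Then $G-F$ is $\nu/2$-linked and has the same admissible lengths as $G$. If $4\le j\le\theta n$ is admissible for $x,y$, then $G-F$ contains a $j$-path from $x$ to $y$ with interior in $T\setminus W$. If $T=V(G)$ and $y$ lies in a $(\nu,a)$-core, this holds for all admissible $a\le j\le\theta n$.
\end{prop}

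\begin{proof}
For $2\le a\le 4$, at most $7\theta n^{a-1}$ of the $a$-paths between two given vertices have an edge in $F$ or an interior vertex in $W$. To find a longer path, first take steps from $x$ greedily, avoiding $y$, and add the visited vertices to $W$.
\end{proof}

\begin{prop}\label{prop:random}
Let $1/n\ll p,\nu$ and let $G$ be $\nu$-linked. Let $X$ contain each edge, and $T$ each vertex, independently with probability $p$. With probability $1-e^{-\Omega(n)}$, the graph $X$ is $p^4\nu/2$-linked with the same admissible lengths as $G$, we have $\Delta(X)\le2pn$, and $G$ is $p^3\nu/2$-linked through $T$.
\end{prop}

\begin{proof}
Consider the $4$-paths from $x$ to $y$. An edge at $x$ or $y$ lies on at most $n^2$ of them, any other edge on at most $4n$, and any other vertex on at most $3n^2$. The squares of these bounds sum to $O(n^5)$. Apply the bounded differences inequality to the path counts and Chernoff's bound to the degrees (see~\cite{JLR}).
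\end{proof}

We will often choose a sequence of subgraphs, each with some prescribed vertices called its \emph{roots}. The following is immediate.

\begin{fact}\label{fact:greedy}
Let $1/n\ll\gamma\le1$. Suppose that the orders of the subgraphs sum to at most $\gamma n^2$ and no vertex is a root of more than $\gamma n$ of them. Call a vertex \emph{overused} once it has been a non-root at least $\sqrt\gamma n$ times. Then at most $\sqrt\gamma n$ vertices are ever overused. If we never choose an overused vertex as a non-root, then each vertex lies in at most $3\sqrt\gamma n$ of the subgraphs.
\end{fact}

To choose subgraphs \emph{greedily} means to follow this rule and to avoid all edges used or reserved earlier. Our subgraphs will have bounded maximum degree, so their union has maximum degree $O(\sqrt\gamma n)$. When $\gamma$ is small, Proposition~\ref{prop:paths} therefore continues to supply paths and cycles throughout the process. At each step we may also avoid a further small set of vertices.

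Finally, we need the following special case of a theorem of Ehard, Glock and Joos.

\begin{theorem}[{\cite[Theorem~1.2]{EGJ}}]\label{thm:nibble}
Fix $k\ge2$ and let $\Delta\to\infty$. Let $\cH$ be a $k$-uniform hypergraph with at most $\Delta^{10}$ edges, maximum degree at most $\Delta$ and maximum codegree at most $\Delta^{1/2}$. Given at most $\Delta^{10}$ sets $\cF\subseteq E(\cH)$, each of size at least $\Delta^{3/2}$, there is a matching in $\cH$ containing $(1\pm o(1))|\cF|/\Delta$ edges of each $\cF$.
\end{theorem}

\section{Absorbers}\label{sec:abs}

A \emph{$C_\ell$-absorber} for $H$ is a graph $A$, edge-disjoint from $H$, such that $A$ and $A\cup H$ both have $C_\ell$-decompositions.

\subsection{Absorbers for small graphs}
The next lemma adapts the transformer construction in~\cite[Section~3.1]{T}, which builds on~\cite{BKLO}.

\begin{lemma}\label{lem:small}
Let $1/n\ll\theta\ll\nu$ and $1/n\ll1/h,1/\ell$. Let $G$ be $\nu$-linked with a $(\nu,a)$-core $S$, and let $\ell\ge2a+2$ be even. Let $H\subseteq G$ be $C_\ell$-divisible with $h$ edges. If $F\subseteq G$ and $W\subseteq V(G)$ satisfy $\Delta(F),|W|\le\theta n$, then $G-F$ contains a $C_\ell$-absorber for $H$ with at most $\ell^2h$ edges and no vertex in $W\setminus V(H)$.
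\end{lemma}

\begin{proof}
We may assume that $H$ has no isolated vertices. All paths below come from Proposition~\ref{prop:paths}. They avoid $F$ and have new interior vertices outside $W$.

Choose $y\in S\setminus(W\cup V(H))$. For each component of $H$, add an $\ell$-cycle through $y$ and a vertex of the component, made of two paths of length at least $a$. This gives a connected $C_\ell$-divisible graph $H'$ with $m\le\ell h/2$ edges. The graph $G-F$ has at least $\nu n^2/4$ edges inside $S\setminus(W\cup V(H'))$. So there we can find a graph $J$ consisting of $m/\ell$ cycles of length $\ell$ with one common vertex.

Let $x_1\dots x_m$ and $y_1\dots y_m$ be Euler tours of $H'$ and $J$, with indices modulo $m$. After shifting one tour if necessary, $a$ is admissible for every pair $x_i,y_i$. Choose an $a$-path $P_i$ from $x_i$ to $y_i$ and an $(\ell-a-1)$-path $Q_i$ from $x_i$ to $y_{i+1}$. Let $T$ be the union of these paths. The cycles $P_i\cup y_iy_{i+1}\cup Q_i$ decompose $T\cup J$, and the cycles $x_ix_{i+1}\cup P_{i+1}\cup Q_i$ decompose $T\cup H'$. Hence $(H'-H)\cup T\cup J$ is the required absorber.
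\end{proof}

\subsection{Absorbers for sparse graphs}
We now construct an omni-absorber in the sense of~\cite{DP}. From that paper we take the plan of splitting every possible leftover into bounded pieces from a sparse family fixed in advance, and the idea of simulating edges by gadgets.

\begin{lemma}\label{lem:omni}
Let $1/n\ll\gamma\ll\gamma',\nu,1/\ell$. Let $G$ be $\nu$-linked with a $(\nu,a)$-core, and let $\ell\ge2a+2$ be even. Let $X\subseteq G$ with $\Delta(X)\le\gamma n$. Then there are $A\subseteq G-X$ and a family $\cZ$ of $\ell$-cycles in $A\cup X$ such that no vertex lies in more than $\gamma'n$ members of $\cZ$, and $A\cup L$ decomposes into members of $\cZ$ for every $C_\ell$-divisible $L\subseteq X$.
\end{lemma}

Taking $L$ empty shows that $A$ is $C_\ell$-divisible and $\Delta(A)\le2\gamma'n$.

\begin{proof}
Call a family of graphs \emph{sparse} if their orders are bounded in terms of $\ell$ and each vertex lies in at most $c(\gamma)n$ of them, where $c(\gamma)\to0$ as $\gamma\to0$ for fixed $\ell$. By Fact~\ref{fact:greedy}, each family chosen greedily below is sparse.

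\smallskip\noindent\textbf{Step 1: generating the cycle space.}
Let $V(G)=\{1,\dots,n\}$. Regard graphs on this set as vectors over $\mathbb F_2$, with loops read as zero. Put $p(v):=\lceil v/2\rceil$ and $p(uv):=p(u)p(v)$. Let $X_0:=X$ and let $X_{j+1}$ consist of the non-loops $p(e)$ with $e\in X_j$. Then $\Delta(X_j)\le\min\{2^j\gamma n,2^{-j}n\}$. So $X_j$ is eventually empty, and $X^*:=\bigcup_jX_j$ has maximum degree at most $4\sqrt\gamma n$. For $e=uv\in X^*$ define the $2$-divisible graph
\[
Q_e:=uv+vp(v)+p(v)p(u)+p(u)u .
\]
These graphs, which need not lie in $G$, form a sparse family $\cQ$. If $L\subseteq X_j$ is $2$-divisible, then the terms $vp(v)$ cancel in $\sum_{e\in L}Q_e$. Thus $L+\sum_{e\in L}Q_e=\sum_{e\in L}p(e)$ is a $2$-divisible subgraph of $X_{j+1}$. By induction, every $2$-divisible $L\subseteq X$ is a sum of members of $\cQ$.

\smallskip\noindent\textbf{Step 2: splitting into $2$-divisible pieces.}
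For each $Q\in\cQ$ and each edge $f$ of $Q$, greedily choose a $4$- or $5$-path $P_{Q,f}$ in $G-X$ joining the ends of $f$. The graph $Q^*:=\bigcup_{f\in Q}P_{Q,f}$ is $2$-divisible. For each pair of vertices $f$, list the paths $P_{Q,f}$, together with $f$ itself if $f\in X$, as $P_f^1,\dots,P_f^{m(f)}$. For $1\le i<m(f)$, greedily choose two more $4$- or $5$-paths joining the ends of $f$, and call their union $R_f^i$. Let $R$ be the union of all the $Q^*$ and $R_f^i$. It is $2$-divisible. The \emph{blocks} are the graphs $Q^*$ and the graphs $R_f^{i-1}\cup P_f^i\cup R_f^i$ for $1\le i\le m(f)$, where undefined terms are empty. They form a sparse family.

We claim that for each $2$-divisible $L\subseteq X$, the graph $R\cup L$ decomposes into $2$-divisible pieces, one (possibly empty) inside each block. Write $L=\sum_{Q\in\cQ'}Q$ with $\cQ'\subseteq\cQ$. For $Q\notin\cQ'$, give $Q^*$ to its own block. For each $f$, an even number of the paths $P_f^i$ in $R\cup L$ now remain. Give each of these to the $i$th block of $f$. For $i=1,\dots,m(f)-1$ in turn, share the two paths of $R_f^i$ between the $i$th and $(i+1)$st blocks of $f$, so that the $i$th has an even number of paths. Then so does the last, which proves the claim.

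\smallskip\noindent\textbf{Step 3: making the pieces $C_\ell$-divisible.}
Let $g:=2$ if $G$ is bipartite and $g:=1$ otherwise. Any $2$-divisible subgraph of $G$ can be made $C_\ell$-divisible by adding fewer than $\ell$ new cycles of length $\ell+g$. Do this to $R$, and treat the added cycles as one more block. Enumerate the blocks as $B_1,\dots,B_N$. For $1\le j<N$, greedily choose a union $D_j$ of $\ell$ edge-disjoint cycles of length $\ell+g$. Then $R':=R\cup\bigcup_jD_j$ is $C_\ell$-divisible.

Let $L\subseteq X$ be $C_\ell$-divisible, and split $R\cup L$ as in Step~2. For $j=1,\dots,N-1$ in turn, share the cycles of $D_j$ between pieces $j$ and $j+1$ so that piece $j$ becomes $C_\ell$-divisible. Then the last piece is $C_\ell$-divisible too. Hence $R'\cup L$ decomposes into $C_\ell$-divisible graphs $H_j\subseteq D_{j-1}\cup B_j\cup D_j$.

Finally, for every $j$ and every non-empty $C_\ell$-divisible $H\subseteq D_{j-1}\cup B_j\cup D_j$, greedily choose an absorber $A_{j,H}$ using Lemma~\ref{lem:small}. Let $A:=R'\cup\bigcup A_{j,H}$. Fix $C_\ell$-decompositions of all the graphs $A_{j,H}$ and $A_{j,H}\cup H$, and let $\cZ$ consist of their cycles. This family is sparse and has the required property.
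\end{proof}

Call $Y\subseteq G$ an \emph{$\ell$-sponge} if every $C_\ell$-divisible graph $G'$ with $Y\subseteq G'\subseteq G$ has a $C_\ell$-decomposition.

\begin{lemma}\label{lem:sponge}
Let $1/n\ll\xi,\nu,1/\ell$. Let $G$ be $\nu$-linked with a $(\nu,a)$-core, and let $\ell\ge2a+2$ be even. Then $G$ has an $\ell$-sponge $Y$ with $\Delta(Y)\le\xi n$.
\end{lemma}

\begin{proof}
Let $1/n\ll\eta\ll\gamma\ll\xi,\nu,1/\ell$. Proposition~\ref{prop:random} gives a $\gamma^5$-linked spanning subgraph $X$ with $\Delta(X)\le\gamma n$. Take $A$ from Lemma~\ref{lem:omni} with $\gamma':=\xi/3$, and let $Y:=A\cup X$.

Given $G'$, remove $\ell$-cycles from $G'-Y$ until the remainder $H$ has at most $\eta n^2$ edges. The set $B$ of vertices of degree more than $\sqrt\eta n$ in $H$ has size at most $2\sqrt\eta n$. At each $v\in B$, pair up all but at most one of the edges of $H$ leaving $B$. Treating all other edges singly, we decompose $H$ into $1$-paths and $2$-paths so that each vertex is an end of at most $2\sqrt\eta n$ of them. As $\ell-2\ge4$, we can greedily complete each to an $\ell$-cycle by a path in $X$. The unused part $L$ of $X$ is $C_\ell$-divisible, so $A\cup L$ has a $C_\ell$-decomposition.
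\end{proof}

\subsection{Absorbing into paths}
There is an absolute constant $d$ such that, for every $N$, some loopless multigraph on $N$ vertices has maximum degree at most $d$ and has at least $\min\{|S|,N-|S|\}$ edges leaving each vertex set $S$. (Repeat the edges of a bounded degree expander; see~\cite{HLW}.) We use such a multigraph to pass surplus length between paths. Its role is similar to that of Montgomery's sparse templates~\cite{M}.

\begin{lemma}\label{lem:pathabs}
There is an absolute constant $c_0$ such that the following holds for $1/n\ll\gamma\ll\gamma',\nu$. Let $G$ be $\nu$-linked and let $X\subseteq G$ with $\Delta(X)\le\gamma n$. Then there are $A\subseteq G-X$ and vertex sets $U_1,\dots,U_q$ of size at most $c_0$, with no vertex in more than $\gamma'n$ of them, with the following property. For every $C_{10}$-divisible $L\subseteq X$, the graph $A\cup L$ decomposes into paths $P_1(L),\dots,P_q(L)$, where $P_j(L)$ lies inside $U_j$, its ends depend only on $j$, and its length depends only on $j$ and $e(L)$.
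\end{lemma}

\begin{proof}
Let $\gamma\ll\gamma''\ll\gamma',\nu$. Apply Lemma~\ref{lem:omni} with $a=4$, $\ell=10$ and $\gamma''$ in place of $\gamma'$ to obtain $A_0$ and $\cZ=\{Z_1,\dots,Z_N\}$. All choices below are made greedily in $G-X-A_0$.

For each $j$, take an edge $u_jv_j$ of $Z_j$ and a $5$-path from $u_j$ to $v_j$ with interior outside $Z_j$. Split this path at a vertex $w_j$ into a $2$-path $R_j$ from $u_j$ and a $3$-path $R_j'$ from $v_j$. Then $Z_j\cup R_j\cup R_j'$ decomposes into the $12$-path $(Z_j-u_jv_j)\cup R_j'$ from $u_j$ to $w_j$ and the $3$-path $v_ju_j\cup R_j$ from $v_j$ to $w_j$. So the two paths can take in $Z_j$ while keeping their ends. The first grows by $10$ and the second keeps its length.

Take a multigraph as above on $\{1,\dots,N\}$ and replace each edge by two opposite arcs. For each arc choose a \emph{switch}: a $14$-cycle, split into a $2$-path and a $12$-path with the same ends. We ensure that, for each $j$, the graph $Z_j\cup R_j\cup R_j'$ and the at most $2d$ switches of arcs at $j$ are pairwise vertex-disjoint. List the pair $(u_j,w_j)$ and the pairs of ends of these switches. Join the second vertex of each pair to the first vertex of the next by a \emph{connecting} $4$- or $5$-path whose interior avoids all vertices so far associated with $j$. Let $U_j$ be the set of all vertices associated with $j$, and let $U_{N+j}:=V(R_j\cup R_j')$. Let $q:=2N$, and let $A$ be the union of $A_0$ and all the chosen paths and switches.

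Given $L$, decompose $A_0\cup L$ into cycles $Z_j$, $j\in I$. Note that $|I|$ depends only on $e(L)$. For each $j\in I$, take in $Z_j$ as described. For every $j$, let $P_{N+j}(L)$ be the resulting $3$-path from $v_j$ to $w_j$. Form $P_j(L)$ from the path from $u_j$ to $w_j$, the connecting paths of $j$, and one path of each switch at $j$. Initially, the tail of each arc receives the long path of its switch and the head receives the short one. Then $P_j(L)$ has length $b_j+10\cdot\mathbf 1_I(j)$, where $b_j$ does not depend on $L$.

Let $I_0:=\{1,\dots,|I|\}$. Every $S\subseteq\{1,\dots,N\}$ satisfies $|S\cap I|-|S\cap I_0|\le\min\{|S|,N-|S|\}$. By the max-flow min-cut theorem, there is a set of arcs in which outdegree minus indegree equals $\mathbf 1_I(j)-\mathbf 1_{I_0}(j)$ at each $j$. Exchange the two paths in the switch of each of these arcs. Now $P_j(L)$ has length $b_j+10\cdot\mathbf 1_{I_0}(j)$, as required.
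\end{proof}

\section{Cycles of length six}\label{sec:six}

We use the following terms from~\cite{T}. A set $S$ is \emph{$\nu$-expanding} in $G$ if at least $(1/2+\nu)|G|$ vertices have at least $\nu|G|$ neighbours in $S$. The graph $G$ is a \emph{$\nu$-expander} if all neighbourhoods are $\nu$-expanding. If $G$ is a $\nu$-expander with $\delta(G)\ge n/2$, then for all vertices $x,y$,
\begin{equation}\label{eq:exp}
\text{at least $\nu n$ neighbours of $y$ have at least $\nu n$ common neighbours with $x$.}
\end{equation}
So for small $\nu$ and large $n$, such a graph is non-bipartite and $\nu^3$-linked, and $V(G)$ is a $(\nu^3,3)$-core. Lemma~\ref{lem:sponge} then gives $\ell$-sponges for even $\ell\ge8$. This section deals with $\ell=6$.

\begin{lemma}\label{lem:six}
Let $1/n\ll\xi,\nu$. Every $\nu$-expander $G$ with $\delta(G)\ge n/2$ has a $6$-sponge $Y$ with $\Delta(Y)\le\xi n$.
\end{lemma}

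When $a=3$ and $\ell=6$, the paths $Q_i$ in the proof of Lemma~\ref{lem:small} would have length two, and these need not exist. The next lemma provides a substitute.

\begin{lemma}\label{lem:trans}
Let $1/n\ll\nu$ and let $G$ be a $\nu$-expander with $\delta(G)\ge n/2$. Let $W\subseteq V(G)$ with $|W|\le\sqrt n$, and let $P,P'$ be internally disjoint $4$-paths in $G[W]$ from $x$ to $y$. Then there is $T\subseteq G-G[W]$ with at most $32$ edges such that $T\cup P$ and $T\cup P'$ have $C_6$-decompositions.
\end{lemma}

\begin{proof}
Let $X:=N(x)\setminus W$ and $Y:=N(y)\setminus W$. If these sets meet, then a $2$-path from $x$ to $y$ serves as $T$. So assume they are disjoint. Let $a$ be the neighbour of $x$ on $P$, and let $b$ be the neighbour of $y$ on $P'$.

Call two vertices \emph{close} if they have at least $2\sqrt n$ common neighbours. A \emph{chain} is a sequence $a=w_0,w_1,\dots,w_q=b$ with $q\in\{1,3,5\}$, whose inner terms are distinct and lie alternately in $Y$ and $X$, and whose consecutive terms are close. We allow one exception: one consecutive pair of inner terms need only have a common neighbour.

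Suppose a chain exists. Choose a common neighbour $z_i$ of $w_{i-1}$ and $w_i$ for each $i$, starting with the exceptional pair if there is one. For that pair $z_i\notin\{x,y\}$, because $X\cap Y=\emptyset$. Take all other $z_i$ to be new vertices outside $W$. For $1\le i\le q$, let $P_i$ be the $4$-path from $x$ to $y$ obtained from $w_{i-1}z_iw_i$ by joining the end with even index to $x$ and the other end to $y$. Put $P_0:=P$ and $P_{q+1}:=P'$. Consecutive paths share exactly one edge, which is an end edge of both, and other pairs of paths are edge-disjoint. So $P_i-P_{i+1}$ and $P_{i+1}-P_i$ are $3$-paths with the same ends. By~\eqref{eq:exp} we can join these ends by a $3$-path $Q_i$ with new interior vertices outside $W$. Let $T$ be the union of all $P_i$ and $Q_i$, with the edges of $P\cup P'$ removed. The hexagons $Q_i\cup(P_i-P_{i+1})$ for $0\le i\le q$ decompose $T\cup P$, and the hexagons $Q_i\cup(P_{i+1}-P_i)$ decompose $T\cup P'$.

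Now suppose for a contradiction that there is no chain. Then $a$ and $b$ are not close. Let $X_2$ be the set of vertices in $X$ close to $b$, and let $Y_1$ be the set of vertices in $Y$ close to $a$. Put $X_1:=X\setminus X_2$ and $Y_2:=Y\setminus Y_1$. If $u$ and $v$ are not close, then $N(u)$ differs from $V(G)\setminus N(v)$ in at most $4\sqrt n$ vertices. So $N(u)$ differs from $N(a)$ in at most $8\sqrt n$ vertices for all $u\in X_1$. By~\eqref{eq:exp}, some $v_0\in Y$ has at least $\nu n$ common neighbours with $a$. Then $v_0\in Y_1$, and $v_0$ is close to every vertex of $X_1$. Similarly, some $u_0\in X_2$ is close to every vertex of $Y_2$.

If $u\in X_2$ and $v\in Y_1$ had a common neighbour, then $a,v,u,b$ would be a chain. If $u\in X_1$ and $v\in Y_2$ had one, then $a,v_0,u,v,u_0,b$ would be a chain. Since $\delta(G)\ge n/2$, it follows that
\begin{equation}\label{eq:compl}
N(u)=V(G)\setminus N(v)\quad\text{for all }(u,v)\in(X_2\times Y_1)\cup(X_1\times Y_2).
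\end{equation}
Vertices with equal neighbourhoods are not adjacent. So if $X_1$ is empty then $X$ is independent, and if $Y_2$ is empty then $Y$ is independent. Otherwise, each of $X_1,X_2,Y_1,Y_2$ consists of vertices with equal neighbourhoods. Then either $X$ is independent, or $X_1$ is completely joined to $X_2$. In the latter case, \eqref{eq:compl} shows that $X_1\cup Y_1$ and $X_2\cup Y_2$ are independent, and together they miss at most $2\sqrt n$ vertices.

In every case there are a vertex $v$ and an independent set $I$ with $|N(v)\setminus I|\le2\sqrt n$. Then $|I|\ge n/2-2\sqrt n$, and no vertex of $I$ has $\nu n$ neighbours in $N(v)$. So $N(v)$ is not $\nu$-expanding, a contradiction.
\end{proof}

Lemma~\ref{lem:trans} does not give enough absorbers for the proof of Lemma~\ref{lem:omni}, so we combine it with iterative absorption. A \emph{$(\nu,\mu,m)$-expander vortex} in $G$ is a sequence $V(G)=U_0\supseteq\dots\supseteq U_k$ with $|U_k|=m$ such that, for all $1\le i\le k$, we have $|U_i|=\lfloor\mu|U_{i-1}|\rfloor$ and $N_G(x)\cap U_i$ is $\nu$-expanding in $G[U_i]$ for all $x\in U_{i-1}$. We use the following special cases of Taylor's results.

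\begin{lemma}[{\cite[Lemmas~7.3 and~7.4]{T}}]\label{lem:vortex}
Let $1/m'\ll\mu\ll1$ and $n\ge m'$.
\begin{enumerate}[\rm(i)]
\item Every $7\mu$-expander on $n$ vertices has a $(6\mu,\mu,m)$-expander vortex for some $\lfloor\mu m'\rfloor\le m\le m'$.
\item If $m\ge\lfloor\mu m'\rfloor$ and $G$ is a $2$-divisible $4\mu$-expander with a $(5\mu,\mu,m)$-expander vortex $U_0\supseteq\dots\supseteq U_k$, then $G-H$ has a $C_6$-decomposition for some $H\subseteq G[U_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
Let $1/n\ll1/m'\ll\mu\ll\xi,\nu$. Keep each edge of $G$ with probability $\xi/4$. By Chernoff's bound for degrees and codegrees, we obtain a $7\mu$-expander $X$ with $\Delta(X)\le\xi n/2$. Take a vortex $U_0\supseteq\dots\supseteq U_k$ in $X$ from Lemma~\ref{lem:vortex}(i), and let $U_j$ be its first set of size at most $\sqrt n/2$.

We find absorbers in $G$ for all $C_6$-divisible $H\subseteq G[U_k]$ in turn. At each moment, let $W$ consist of $U_j$ and all vertices used so far. Construct $H'$, $J$ and the paths $P_i$ as in the proof of Lemma~\ref{lem:small}, with $a=3$ and $\ell=6$. This needs only $3$-paths. Replace each $Q_i$ by the graph which Lemma~\ref{lem:trans} gives for the $4$-paths $P_i\cup y_iy_{i+1}$ and $x_ix_{i+1}\cup P_{i+1}$. The resulting absorbers are edge-disjoint. Their union $A$ has no edge inside $U_j$, and its size is bounded in terms of $m'$. Put $Y:=X\cup A$.

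Let $Y\subseteq G'\subseteq G$ with $G'$ $C_6$-divisible. Then $G'-A\supseteq X-A$ is a $4\mu$-expander. Deleting $A$ does not affect the vortex conditions for $i>j$, while $|U_i|\ge\mu\sqrt n/3$ for $i\le j$. So our sequence is a $(5\mu,\mu,m)$-expander vortex in $G'-A$. By Lemma~\ref{lem:vortex}(ii), $G'-A-H$ has a $C_6$-decomposition for some $H\subseteq G'[U_k]$. This $H$ is $C_6$-divisible, so $A\cup H$ has one too.
\end{proof}

\section{Graphs of minimum degree $n/2$}\label{sec:main}

\subsection{Case distinction}
The following result is proved in Section~\ref{sec:linked}.

\begin{theorem}\label{thm:engine}
Let $1/n\ll\nu\ll1$ and let $G$ be $2$-divisible. Suppose that either
\begin{enumerate}[\rm(a)]
\item $G$ is a $\nu$-expander and $\delta(G)\ge n/2$, or
\item $G$ is connected, $\delta(G)\ge\nu n$ and $G$ has a $(\nu,2)$-core.
\end{enumerate}
Then $G$ has a $\Lambda$-decomposition for every list $\Lambda$ of even integers between $6$ and $(1-\nu)\lambda(G)$ with sum $e(G)$.
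\end{theorem}

Call $G$ \emph{$\eta$-extremal} if there is a partition $A_0,B_0$ of $V(G)$ with $|A_0|=\lfloor n/2\rfloor$ such that $G$ differs in at most $\eta^2n^2/2$ pairs from one of the following graphs: the union of the cliques on $A_0$ and $B_0$ (the \emph{clique case}), or the complete bipartite graph between them (the \emph{bipartite case}).

\begin{lemma}\label{lem:extremal}
Let $1/n\ll\eta\ll\eps$, and let $G$ and $\Lambda$ be as in Theorem~\ref{thm:main}. If $G$ is $\eta$-extremal, then $G$ has a $\Lambda$-decomposition.
\end{lemma}

We also use a result of K\"uhn, Lapinskas and Osthus, in the form of~\cite[Proposition~5.1]{T}.

\begin{prop}[\cite{KLO}]\label{prop:KLO}
Let $1/n\ll\nu\ll\nu'<1$. If $\delta(G)\ge n/2$ and $G$ is not a $\nu$-expander, then there is a partition $A_0,B_0$ of $V(G)$ with $|A_0|=\lfloor n/2\rfloor$ such that $e_G(A_0,B_0)\le\nu'n^2$ or $e_G(A_0)\le\nu'n^2$.
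\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(Assuming Theorem~\ref{thm:engine} and Lemma~\ref{lem:extremal}.) Let $1/n\ll\nu\ll\nu'\ll\eta\ll\eps$. Since $G$ is connected and $\lambda(G)\ge n/2$, it suffices to find a $(\nu,2)$-core when $G$ is neither a $\nu$-expander nor $\eta$-extremal. Apply Proposition~\ref{prop:KLO}. If $e_G(A_0,B_0)\le\nu'n^2$, then the degree condition makes $G$ $\eta$-extremal. So $e_G(A_0)\le\nu'n^2$, and at most $3\nu'n^2$ edges between $A_0$ and $B_0$ are missing. As $G$ is not $\eta$-extremal, $e_G(B_0)\ge\eta^2n^2/4$.

Let $S$ be the set of vertices in $B_0$ of degree at least $(1/2+\nu)n$. Each $v\in B_0\setminus S$ satisfies $d_G(v,B_0)\le\nu n+1+|A_0\setminus N(v)|$. Hence $e_G(S)\ge e_G(B_0)-4\nu'n^2\ge\nu n^2$. Each vertex of $S$ has at least $\nu n$ common neighbours with every vertex, so $S$ is a $(\nu,2)$-core.
\end{proof}

\subsection{$G$ is extremal}
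In this subsection, $G$ and $\Lambda$ are as in Lemma~\ref{lem:extremal}, and $\eta\ll\beta\ll\eps$. Given disjoint sets $A$ and $B$, which we call the \emph{parts}, let $K$ be the union of the cliques on $A$ and $B$ in the clique case, and the complete bipartite graph between them in the bipartite case.

\begin{prop}\label{prop:partition}
There are a partition $A,B,M$ of $V(G)$ and a set of at least $(1-\eta)n$ \emph{typical} vertices, all in $A\cup B$, such that:
\begin{enumerate}[\rm(P1)]
\item $|A|,|B|=(1/2\pm2\eta)n$;
\item $|N_G(v)\triangle N_K(v)|$ is at most $21\beta n$ for all $v\in A\cup B$, and at most $2\eta n$ if $v$ is typical;
\item each vertex of $M$ has at least $\beta n$ typical neighbours in each part;
\item if $M\ne\emptyset$, then some $w^*\in M$ has at least $\beta n$ typical neighbours in $N_G(v)\cap N_K(v)$ for every $v\in A\cup B$.
\end{enumerate}
\end{prop}

\begin{proof}
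Call a vertex typical if it lies in at most $\eta n$ of the differing pairs. Let $f(v):=\min\{d_G(v,A_0),d_G(v,B_0)\}$. If some $w^*$ has $f(w^*)\ge10\beta n$, let $M:=\{v:f(v)\ge2\beta n\}$. Otherwise let $M:=\emptyset$. Each $v\notin M$ is adjacent to all but at most $f(v)+1$ vertices in one of $A_0$ and $B_0$. In the clique case, put $v$ into $A$ if this set is $A_0$, and into $B$ otherwise. In the bipartite case do the opposite. Typical vertices stay on their original side, and (P1)--(P4) follow.
\end{proof}

An edge of $G$ is \emph{regular} if it lies in $K$, and a path is regular if all its edges are. An edge is \emph{bad} if it lies inside $M$, or if it lies inside $A\cup B$ and is not regular. There are at most $2\eta n^2$ bad edges.

In the clique case, a hexagon is \emph{adjustable} if it consists of either
\begin{itemize}
\item a $1$-path in $A$, a $3$-path in $B$ and two edges joining their ends, or
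\item a $2$-path with interior in $A$ and a $4$-path with interior in $B$, with common ends in $M$.
\end{itemize}
The two paths are its \emph{$A$-segment} and its \emph{$B$-segment}.

\begin{prop}\label{prop:hexagons}
There is a family $\cH$ of at most $3\eta n^2$ edge-disjoint hexagons in $G$, each containing a regular edge, such that:
\begin{enumerate}[\rm(Q1)]
\item $G':=G-\bigcup\cH$ has no bad edge, and $d_{G'}(w,A)$ and $d_{G'}(w,B)$ are even for all $w\in M$;
\item every vertex lies in at most $22\beta n$ hexagons, and in at most $2\sqrt\eta n$ if it is typical or in $M$;
\item in the clique case, six of the hexagons are designated and these are adjustable.
\end{enumerate}
\end{prop}

\begin{proof}
We choose the hexagons in turn. A vertex is prescribed only as an end of a bad edge or in a bounded number of further hexagons. Whenever we choose a vertex freely, we take a typical vertex which has been chosen freely fewer than $\sqrt\eta n$ times. This excludes at most $18\sqrt\eta n$ typical vertices and ensures (Q2) throughout. So at all times:
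\begin{itemize}
\item[$(*)$] Each vertex of $A\cup B$ has unused edges to all but $65\beta n$ of its neighbours in $K$, and to all but $5\sqrt\eta n$ if it is typical. Each vertex of $M$ has unused edges to at least $3\beta n/4$ typical vertices in each part.
\end{itemize}
Together with (P4) in Step~2, this provides all the short paths used below.

\smallskip\noindent\textbf{Step 1.} In the clique case we find the adjustable hexagons. By symmetry, we may assume throughout that $|A|\le|B|$. As $\delta(G)\ge n/2$, each vertex of $A$ has at least $|M|/2+1$ neighbours outside $A$.

Suppose at least half of the vertices in $A$ have a neighbour in $B$. By (P2), we can find disjoint edges $ab,a'b'$ with $a,a'\in A$, $b,b'\in B$ and $aa'\in E(G)$, avoiding any $30$ given vertices. Join $b$ to $b'$ by a regular $3$-path, and do this six times.

Otherwise, at least six vertices $a\in A$ have at least $|M|/2+1$ neighbours in $M$. So $M\neq\emptyset$, and each such $a$ has two neighbours $w,w'\in M$. Complete $waw'$ by a $4$-path with interior in $B$.

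\smallskip\noindent\textbf{Step 2.} Divide the uncovered bad edges inside $A\cup B$ into classes. In the clique case there is one class. In the bipartite case there are two, the edges inside $A$ and those inside $B$. We make the size of each class even.

Suppose that $M\ne\emptyset$. From each odd class take an edge $uv$ and cover it by a hexagon $uvzw^*z'z''$. Here $z$ is given by (P4) for $v$, the vertex $z'$ is a neighbour of $w^*$ in the part containing $u$, and $z'z''u$ is regular.

Suppose that $M=\emptyset$. Since $G$ is $2$-divisible, $e_G(A,B)$ is even, which settles the clique case. In the bipartite case the two classes have the same parity, because $e(G)$ is even. Assume both are odd. Let $A'$ and $B'$ be the sets of non-isolated vertices of $G[A]$ and $G[B]$. If no edge joined $A'$ to $B'$, then any $a\in A'$ and $b\in B'$ would satisfy
\[
d(a)+d(b)\le(|A'|-1+|B|-|B'|)+(|B'|-1+|A|-|A'|)=n-2,
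\]
which is impossible. So there is a path $a'abb'$ with $a,a'\in A$ and $b,b'\in B$. Complete it by a regular $3$-path.

\smallskip\noindent\textbf{Step 3.} Pair up the edges in each class. Complete each disjoint pair by two regular $2$-paths, and each intersecting pair by a regular $4$-path. For each edge $ww'$ inside $M$, choose a neighbour $u\in A$ of $w$ and a neighbour $u'\in N_K(u)$ of $w'$, and join them by a regular $3$-path. All bad edges are now covered.

\smallskip\noindent\textbf{Step 4.} The uncovered graph is $2$-divisible and has an even number of edges. Its edges between $M$ and $A$ form the cut around $A$ in the clique case, and the complement of the cut around $B$ in the bipartite case. So their number is even. Pair up the vertices of $M$ with an odd number of uncovered edges to $A$. For each pair $w,w'$ choose a hexagon $wuvw'v'u'$ in which $u\in A$, $u'\in B$ and the edges $uv,u'v'$ are regular. It contains one edge from each of $w,w'$ to each part. This gives (Q1).
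\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Apply Propositions~\ref{prop:partition} and~\ref{prop:hexagons}. Form edge-disjoint graphs $Y_1,Y_2$ by putting each regular edge of $G'$ independently into $Y_1$ with probability $\beta$ and into $Y_2$ with probability $\beta$. By $(*)$ and Chernoff's bound, we may assume that $\Delta(Y_i)\le\beta n$ and:
\begin{enumerate}[\rm(R1)]
\item any two vertices in the same part have at least $\beta^2n/3$ common neighbours in $Y_i$;
\item $|N_{Y_i}(y)\cap N_{G'}(w)|\ge\beta^2n/3$ for all typical $y$ and all $w\in M$.
\end{enumerate}
In the clique case, set aside the six designated hexagons and the six largest entries $\ell_1\ge\dots\ge\ell_6$ of $\Lambda$.

We first turn the other hexagons into cycles with lengths from $\Lambda$. Delete a regular edge from each to obtain a $5$-path. The \emph{type} of this path is the component of $K$ containing its ends. While uncovered $5$-paths remain, perform the following round. Take an unused entry $\ell$ of $\Lambda$ and a type with uncovered paths. Choose a maximal family of at most $\max\{1,\lfloor\ell/8\rfloor\}$ vertex-disjoint uncovered $5$-paths of this type, and let $q$ be its size. If $\ell=6$, use the original hexagon. Otherwise, greedily join the paths into an $\ell$-cycle using regular paths in $G'-Y_1-Y_2$. We use $q-1$ paths of length three and one of odd length $\ell-8q+3\ge3$.

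The rounds with $q=\max\{1,\lfloor\ell/8\rfloor\}$ have total length at most $16|\cH|$. Every other round covers a path meeting the last path of its type to be covered, so by (Q2) there are at most $2\cdot6\cdot22\beta n$ such rounds. Hence the total length of all rounds is at most $140\beta n^2$, and we do not run out of entries. By Fact~\ref{fact:greedy}, each vertex lies on $O(\sqrt\beta n)$ of these cycles. Since $\ell\le(1/2-\eps)n$, (P1) and $(*)$ leave at least $\eps n/2$ choices for each new vertex, even when it must be joined to two given vertices. So all rounds can be carried out.

Let $G^*$ consist of the edges in none of these cycles and in no designated hexagon. It is $2$-divisible, contains $Y_1\cup Y_2$, has no bad edges and has the same edges at $M$ as $G'$. We now split it into $2$-divisible graphs $G_1,G_2$, and split the unused entries into lists $\Lambda_1,\Lambda_2$ with sums $e(G_1),e(G_2)$.

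\smallskip\noindent\textbf{The clique case.} Let $G_1:=G^*[A\cup M]$ and $G_2:=G^*[B\cup M]$. These are $2$-divisible by (Q1). The unused entries other than $\ell_1,\dots,\ell_6$ are at most $\ell_6$ and sum to more than $e(G_1)$. So some of them form a list $\Lambda_1$ whose sum $s$ satisfies $0\le e(G_1)-s\le\ell_6$. Since $6(\ell_6-5)\ge\ell_6$, we can write $e(G_1)-s=j_1+\dots+j_6$ with $0\le j_i\le\ell_i-5$.

Consider the $i$th designated hexagon. If $j_i>0$, exchange its $A$-segment for a path in $G_1$ with the same ends, interior in $A$ and $j_i$ more edges. Exchange its $B$-segment for a path in $G_2$ with the same ends, interior in $B$ and $\ell_i-6-j_i\ge-1$ more edges. In each exchange the new path is removed from $G_1$ or $G_2$, and the old segment is added to that graph. The new paths have length at least two, and at least three if their ends lie in $M$. A $3$-path with ends in $M$ is given by (R2), and all other paths can be found vertex by vertex as above. We obtain cycles of lengths $\ell_1,\dots,\ell_6$. The graphs $G_1,G_2$ remain $2$-divisible, and now $e(G_1)=s$. Let $\Lambda_2$ consist of the remaining entries.

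\smallskip\noindent\textbf{The bipartite case.} Choose a list $\Lambda_1$ of unused entries with sum $s=n^2/8\pm n$, and let $\Lambda_2$ consist of the others. The graph $R:=G^*[A,B]-Y_1-Y_2$ is connected and has at least $n^2/5$ edges. Start with $G_1:=Y_1\cup G^*[M,A]$. By (Q1) its vertices of odd degree lie in $A\cup B$, so we can make it $2$-divisible by adding a subgraph of a spanning tree of $R$. As $G_1$ is bipartite with classes $A$ and $B\cup M$, its size is now even, and it is at most $2\beta n^2$. Add edge-disjoint unused $4$-cycles and at most one hexagon from $R$ until $e(G_1)=s$. Then $G_2:=G^*-G_1$ is $2$-divisible, contains $Y_2$, and is bipartite with classes $A\cup M$ and $B$.

\smallskip
In both cases, (R1) and (R2) show that each $G_i$ is connected, that $\delta(G_i)\ge\beta^3n$, and that the typical vertices of $G_i$ form a $(\beta^3,2)$-core. (The exchanges remove at most twelve edges at any vertex.) Also $e(G_i)\ge(1/8-150\beta)n^2$ and $\Delta(G_i)\le(1/2+3\eta)n$, so $\lambda(G_i)\ge(1/2-\eps/2)n$. By Theorem~\ref{thm:engine}(b), each $G_i$ has a $\Lambda_i$-decomposition.
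\end{proof}

\section{Decompositions of linked graphs}\label{sec:linked}

\subsection{Covering most of the edges}
We first cover almost all edges by linear forests of prescribed sizes. The proof weights paths according to a random walk. Random walks were used for fractional cycle decompositions by Joos and K\"uhn~\cite{JK}.

\begin{lemma}\label{lem:forests}
Let $1/n\ll1/r,\sigma\ll\nu$. Let $H$ be a graph on $n$ vertices with $\delta(H)\ge\nu n$. Let $m_1,\dots,m_s$ be reals with sum $e(H)$ and $\nu n\le m_b\le(1-\nu)\lambda(H)$. Let $F_1,\dots,F_s$ be vertex sets of size at most $\sigma n$, with no vertex in more than $\sigma n$ of them. Then there are families $\cP_1,\dots,\cP_s$ of $r$-paths in $H$, all edge-disjoint, such that:
\begin{enumerate}[\rm(i)]
\item the paths in $\cP_b$ are vertex-disjoint, avoid $F_b$ and have $m_b\pm n/r$ edges in total;
\item for each vertex $v$, all but at most $2n/r$ edges at $v$ lie on paths with $v$ in their interior.
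\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_b:=m_b/e(H)$. Then $2\nu/n\le\mu_b\le2(1-\nu)/\Delta(H)$ and $s\le n/\nu$. Call a pair $(e,b)$ \emph{forbidden} if the edge $e$ meets $F_b$. Let $\tau:=4\sigma/\nu$. For each $e$, the forbidden indices $b$ have total $\mu$-weight at most $\tau$. For each $b$, at most $\tau e(H)$ edges are forbidden.

Start with the array $x_b(e):=\mu_b$. For a forbidden pair $(e,b)$, pick $(e',b')$ with probability $\mu_{b'}/e(H)$, conditioned on none of $(e,b')$, $(e',b)$, $(e',b')$ being forbidden. This event has probability at least $1/2$. Consider the change which subtracts $\mu_b$ at $(e,b)$ and $(e',b')$ and adds $\mu_b$ at $(e,b')$ and $(e',b)$. It preserves row and column sums. Apply the sum of the expected changes over all forbidden pairs. In each of its three possible roles, a non-forbidden entry changes by at most $2\tau$ times its initial value. So now $x_b(e)=0$ on forbidden pairs, $x_b(e)=(1\pm4\tau)\mu_b$ on all other pairs, and
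\[
\sum_bx_b(e)=1,\qquad\sum_ex_b(e)=m_b.
\]
Let $d_b(v):=\sum_{e\ni v}x_b(e)$. For $v\notin F_b$ we have $\nu^2\le d_b(v)\le2-\nu$.

For each $b$, give each walk $v_0\dots v_r$ in $H$ which avoids $F_b$ the weight
\[
\frac1{2r}\cdot\frac{\prod_{i=1}^rx_b(v_{i-1}v_i)}{\prod_{i=1}^{r-1}d_b(v_i)}=O(n^{-r}).
\]
Summing from the two ends shows that the walks with $(v_{i-1},v_i)=(u,v)$ have total weight $x_b(uv)/(2r)$. So those with $v_i=v$ have total weight $d_b(v)/(2r)$. Let $w(P,b)$ be the sum of the weights of the two orientations of an $r$-path $P$ avoiding $F_b$.

Form a $(2r+1)$-uniform hypergraph on $E(H)\cup(V(H)\times\{1,\dots,s\})$, with an edge $E(P)\cup(V(P)\times\{b\})$ of weight $w(P,b)$ for each such pair $(P,b)$. The total weight at $e\in E(H)$ is at most $\sum_bx_b(e)=1$. At $(v,b)$ it is at most $(r+1)d_b(v)/(2r)\le1$. Two vertices of the hypergraph determine either three vertices of $P$, or two vertices of $P$ and the index $b$. So the total weight of the edges containing both is $O(1/n)$.

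Let $\cF_b$ be the set of hyperedges with index $b$, and let $\cF_v$ be the set of those whose path has $v$ in its interior. Walks with a repeated vertex contribute $O(1)$ to the corresponding sums over walks. Therefore
\[
w(\cF_b)=\frac{m_b}r-O(1),\qquad w(\cF_v)=\frac{r-1}{2r}d_H(v)-O(1).
\]
Keep each hyperedge independently with probability $\sqrt n\,w(P,b)$, and put $\Delta:=\sqrt n+n^{1/3}$. By Chernoff's bound, with high probability all degrees are at most $\Delta$, all codegrees are at most $\Delta^{1/2}$, and each of our sets $\cF$ retains $(1\pm o(1))\sqrt n\,w(\cF)=\Theta(n^{3/2})$ edges. Theorem~\ref{thm:nibble} gives a matching with $(1\pm o(1))w(\cF)$ edges in each $\cF$. Its paths satisfy (i) and (ii).
\end{proof}

\subsection{Long cycles}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $c_0$ be as in Lemma~\ref{lem:pathabs}, and choose constants with
\[
1/n\ll1/\ell_0\ll1/r\ll\zeta\ll\gamma\ll\alpha\ll\sigma\ll\nu,1/c_0.
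\]
Let $\Lambda=(\ell_1,\dots,\ell_t)$ and $\lambda:=\lambda(G)$, so $\nu n\le\lambda\le n$.

\smallskip\noindent\textbf{Step 1: reserving edges and vertices.}
Proposition~\ref{prop:random} gives a $\gamma^5$-linked spanning subgraph $X$ with $\Delta(X)\le\gamma n$. Let $L_0$ be a union of edge-disjoint $10$-cycles in $X$ with $\zeta n^2\le e(X)-e(L_0)\le2\zeta n^2$. Apply Lemma~\ref{lem:pathabs} with $\gamma':=\alpha^2$ to obtain $A$ and the sets $U_j$. Note that $\Delta(A)\le2\alpha^2n$.

Group the indices $1,\dots,t$ into \emph{bundles} $I_1,\dots,I_s$. We close a bundle as soon as its lengths sum to at least $\nu\lambda/4$, and add any final remainder to the last bundle. Each bundle then has total length between $\nu^2n/4$ and $(1-\nu/2)\lambda$, so $\nu n/2\le s\le2n/\nu^2$.

For each $b$, choose disjoint random sets $S_b,T_b$, each containing any given vertex with probability $\sigma$. The choices are independent over vertices and bundles. By Chernoff's bound and Proposition~\ref{prop:random}, we may assume that:
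\begin{enumerate}[\rm(S1)]
\item the sets $S_b\cup T_b$ have size at most $\sqrt\sigma n$, and no vertex lies in more than $\sqrt\sigma n$ of them;
\item each set of at most $c_0$ vertices lies in at least $\sigma^{c_0+1}n$ of the $S_b$, and in at least $\sigma^{c_0+1}n$ of the $T_b$;
\item $G$ is $\sigma^4$-linked through each $S_b$, and $X$ is $\gamma^6$-linked through each $T_b$.
\end{enumerate}

\smallskip\noindent\textbf{Claim.} \emph{Let $1/\ell_0\le\kappa\le\alpha$. Consider a family of non-empty sets of at most $c_0$ vertices, with no vertex in more than $\kappa^2n$ of them. We can assign the sets to indices so that index $i$ receives at most $\kappa\ell_i$ sets, and the sets assigned within each $I_b$ are disjoint subsets of $S_b$. The same holds with $T_b$ in place of $S_b$.}

\smallskip
Indeed, assign the sets in turn. At most $c_0\kappa^2n$ bundles hold a set meeting the current one. A bundle with no room left holds at least $\kappa\nu^2n/8$ sets, so there are at most $8\kappa n/\nu^2$ such bundles. By (S2), a suitable bundle remains.

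\smallskip\noindent\textbf{Step 2: placing the absorbing paths.}
Assign the sets $U_j$ by the claim, using $\kappa=\alpha$ and the sets $S_b$. For each index $i\in I_b$ which receives a set, greedily join the corresponding paths $P_j(L_0)$ into one path, using $4$- or $5$-paths. Extend it by one edge at each end and call the result $Q_i$. For all other indices let $Q_i$ be empty. The new edges are taken from $G-X-A$. The new vertices lie in $S_b$, are distinct within the bundle, and avoid the sets $U_j$ assigned to the bundle. This excludes only $O(\alpha n)$ vertices, so (S3) and Proposition~\ref{prop:paths} apply. As ends we also avoid the at most $n/\sqrt{\ell_0}$ vertices which are already ends of $n/\sqrt{\ell_0}$ paths $Q_i$. The new edges form a graph $R$ with $\Delta(R)=O(\alpha n)$. We have $\ell_i':=\ell_i-e(Q_i)\ge(1-O(\alpha))\ell_i$, where the implied constants are absolute.

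\smallskip\noindent\textbf{Step 3: covering the other edges outside $X$.}
Let $H:=G-X-A-R$. The paths $Q_i$ decompose $A\cup L_0\cup R$, so $\sum_i\ell_i'=e(H)+e(X)-e(L_0)$. Hence $e(H)=(1-\rho)\sum_i\ell_i'$ for some $\zeta\le\rho\le8\zeta/\nu$. Apply Lemma~\ref{lem:forests} with $m_b:=(1-\rho)\sum_{i\in I_b}\ell_i'$ and $F_b:=S_b\cup T_b$, and with $\nu^2/5$ and $\sqrt\sigma$ in place of $\nu$ and $\sigma$. Since
\[
\sum_{i\in I_b}\big((1-\rho/2)\ell_i'-r\big)\ge m_b+n/r,
\]
we can share out $\cP_b$ among $I_b$ so that index $i$ receives at most $(1-\rho/2)\ell_i'$ edges. The uncovered edges of $H$ form a graph of maximum degree at most $2n/r$. Assign these edges by the claim, using $\kappa=\sqrt{2/r}$ and the sets $T_b$.

\smallskip\noindent\textbf{Step 4: closing the cycles.}
Index $i$ now holds $p_i\le1+2\ell_i/\sqrt r$ vertex-disjoint paths. Let $g_i$ be $\ell_i$ minus their total length. Then
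\[
g_i\ge\rho\ell_i/4\ge5p_i+6\qquad\text{and}\qquad\sum_{i\in I_b}g_i\le\rho n+n/r\le2\rho n.
\]
Also $\sum_ig_i=e(X)-e(L_0)\le2\zeta n^2$. By Lemma~\ref{lem:forests}(ii) and Step~2, each vertex is an end of at most $3n/r$ of all these paths.

For each $i\in I_b$, greedily join its paths into a cycle $C^i$ of length $\ell_i$, using paths in $X$ whose interior vertices lie in $T_b$ and have not yet been used by this bundle. All joining paths but the last have length four or five. The last has length between four and $2\rho n$. This length is admissible, because $\ell_i$ is even if $G$ is bipartite. If $p_i=0$, take a cycle of length $\ell_i$ in $X[T_b]$ instead. As $\zeta\ll\gamma$, these choices are possible by (S3) and Proposition~\ref{prop:paths}. The joining paths and cycles are edge-disjoint from each other, but we allow them to use edges of $L_0$.

\smallskip\noindent\textbf{Step 5: absorbing.}
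Let $L$ consist of the edges of $X$ not chosen in Step~4. Counting edges with multiplicity,
\[
\sum_iC^i=(G-L)+L_0 .
\]
Comparing degrees and sizes shows that $L$ is $2$-divisible and $e(L)=e(L_0)$. In each cycle, replace every subpath $P_j(L_0)$ by $P_j(L)$, which has the same ends and length. The sets $U_j$ assigned to $i$ are disjoint, and each meets $C^i$ only in $P_j(L_0)$. So we still have cycles of lengths $\ell_1,\dots,\ell_t$. We have replaced $A\cup L_0$ by $A\cup L$, so these cycles decompose $G$.
\end{proof}

\subsection{Arbitrary even lengths}

\begin{proof}[Proof of Theorem~\ref{thm:engine}]
In both cases $G$ is $\nu^4$-linked. Let $\ell_0$ be an even number given by Theorem~\ref{thm:long} for $\nu^4/2$, and let $1/n\ll\xi'\ll\xi\ll\nu,1/\ell_0$. Call an entry of $\Lambda$ \emph{short} if it is less than $\ell_0$, and \emph{long} otherwise. Deleting a subgraph of maximum degree at most $6\sqrt\xi n$ leaves a $\nu^4/2$-linked graph $G'$ with $\lambda(G')\ge(1-\nu/2)\lambda(G)$. So all long entries lie in the range which Theorem~\ref{thm:long} allows for $G'$.

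If the short entries sum to at most $\xi n^2$, greedily remove cycles of these lengths and apply Theorem~\ref{thm:long} to the rest.

Otherwise, for some $\ell<\ell_0$ the entries equal to $\ell$ sum to at least $\xi n^2/\ell_0$. There is an $\ell$-sponge $Y$ with $\Delta(Y)\le\xi'n$. This follows from Lemma~\ref{lem:six} in case~(a) with $\ell=6$, and from Lemma~\ref{lem:sponge} in all other cases. Pair up the vertices of odd degree in $Y$, and greedily add a $4$- or $5$-path between each pair. Now $Y$ is a $2$-divisible $\ell$-sponge with $\Delta(Y)\le2\xi'n$.

The number $e(G-Y)$ exceeds the sum of the long entries by at least $\xi n^2/2$, and the excess is even if $G$ is bipartite. Write the excess as a sum of dummy entries between $\ell_0$ and $2\ell_0$, all but one equal to $\ell_0$. Apply Theorem~\ref{thm:long} to $G-Y$ with the long and dummy entries, and keep only the cycles for the long entries. Next remove cycles for the short entries other than $\ell$, one at a time, from the uncovered part of $G-Y$. This is possible because at least $\xi n^2/(2\ell_0)$ of its edges always remain. The uncovered part of $G$ is now $C_\ell$-divisible and contains $Y$, so it has a $C_\ell$-decomposition.
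\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:taylor} and~\ref{thm:main} together give the exact minimum degree threshold for every fixed even cycle. We have not determined the exact upper limit on the lengths in Theorem~\ref{thm:main}. By Proposition~\ref{prop:examples}(ii) it is less than $n/2+4$ when $4\mid n$, and we expect that all even lengths from $6$ to $n/2$ can be allowed. Our proof needs each cycle to leave a linear number of vertices free. When $G$ is close to two cliques, cycles of length close to $n/2$ are almost spanning in a clique, so this range appears to need the methods used for Hamilton decompositions.

\begin{thebibliography}{99}

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{BHP} D.~Bryant, D.~Horsley and W.~Pettersson, Cycle decompositions V: complete graphs into cycles of arbitrary lengths, \emph{Proc. Lond. Math. Soc.} 108 (2014), 1153--1192.

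\bibitem{DP} M.~Delcourt and L.~Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.

\bibitem{DPNW} M.~Delcourt and L.~Postle, A proof of Nash-Williams' conjecture, arXiv:2606.11178.

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.

\bibitem{GGKO} A.~Gir\~ao, B.~Granet, D.~K\"uhn and D.~Osthus, Path and cycle decompositions of dense graphs, \emph{J. Lond. Math. Soc.} 104 (2021), 1085--1134.

\bibitem{GKLMO} S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus, On the decomposition threshold of a given graph, \emph{J. Combin. Theory Ser. B} 139 (2019), 47--127.

\bibitem{GKO} S.~Glock, D.~K\"uhn and D.~Osthus, Extremal aspects of graph and hypergraph decomposition problems, in \emph{Surveys in Combinatorics 2021}, Cambridge University Press, 2021; arXiv:2008.00926.

\bibitem{GH} B.~Granet and D.~Horsley, Determining decomposition thresholds for long odd cycles, arXiv:2606.21548.

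\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{HHW} J.~Hou, C.~Hu and H.~Wang, On decomposition thresholds for odd cycles, arXiv:2610.23471.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JK} F.~Joos and M.~K\"uhn, Fractional cycle decompositions in hypergraphs, \emph{Random Structures Algorithms} 61 (2022), 425--443.

\bibitem{KLO} D.~K\"uhn, J.~Lapinskas and D.~Osthus, Optimal packings of Hamilton cycles in graphs of high minimum degree, \emph{Combin. Probab. Comput.} 22 (2013), 394--416.

\bibitem{M} R.~Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{SFY} W.~Sun, T.~Feng and S.~Yu, Even cycle decomposition thresholds for dense multipartite graphs, arXiv:2610.04890.

\bibitem{T} A.~Taylor, On the exact decomposition threshold for even cycles, \emph{J. Graph Theory} 90 (2019), 231--266. Statement numbers refer to the July 2016 version, arXiv:1607.06315.

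\end{thebibliography}

\end{document}
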